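# Quantum Image Generation without Tricks at Every Resolution: Near-Optimal Circuit Size and Pixel-Exact Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jäger, Kiwit and Riofrío showed by simulation that one circuit on $\log_2N+1$ qubits, driven by Gaussian noise, can generate diverse images of $N=32\times32$ pixels. They left open how its cost must grow with resolution and accuracy. We answer this question for their register, noise input and decoder. For distributions of bounded-variation images with intrinsic dimension $d$, Wasserstein error $\varepsilon$ costs $\varepsilon^{-d}\min\{N,\varepsilon^{-2}\}$ gates in the worst case, up to logarithms. The lower bound covers every ansatz, including those with many noise modes and unbounded noise tuning. Structured distributions are much cheaper. Random scenes with polynomial edges are generated pixel by pixel with $\operatorname{polylog}N$ gates. With bounded noise widths and near-uniform address probabilities, even one moving edge needs a power of $N$. Every ReLU generator of fixed depth is reproduced at polynomial size. Our circuits use no ancilla, one noise mode and exactly uniform address probabilities.

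## I. Introduction

Images are a demanding test for quantum generative models, because they have many more pixels than a device has qubits. Most early models therefore generated small patches or handed a short latent vector to a classical decoder. Jäger, Kiwit and Riofrío [1] called these devices *tricks* and removed both. Their generator prepares a whole image in the flexible representation of quantum images (FRQI) [2], and covers all ten classes of MNIST and Fashion-MNIST on 11 qubits. The evidence is numerical, and they list asymptotic scaling guarantees as an open problem.

Two lines of work come closest to that problem.

1. *Other architectures.* Later models add a neural noise encoder [3], evaluate a circuit at each pixel with angles supplied by a neural network [4], calibrate the prior [5], or use tensor trains [6]. Their image quality is established by experiment.
2. *Universality theorems.* Barthe et al. [7] prove that $\Theta(\log N)$ qubits can approximate any density on an $N$-dimensional cube, without bounding the circuit size. Tran et al. [8] obtain universality with classical networks that supply the angles. Related results treat the approximation of functions [9, 10].

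To our knowledge, neither line determines how many gates an image distribution requires. We determine this number up to logarithms.

**Contributions & scope of the work.**

- *Optimal scaling.* We prove nearly matching upper and lower bounds on generator size, valid at arbitrarily high resolution (Theorem 1).
- *Pixel-level guarantees.* We compile ReLU generators and sharp-edged scenes into one circuit, with no classical network left at sampling time (Theorem 2).
- *Design and readout.* We prove an exponential gap between bounded and freely tuned noise widths (Theorem 3), and bound the shot noise (Proposition 4).
- *Scope.* The work is theoretical and reports no experiments or FID scores. Circuit parameters are computed by explicit constructions, and adversarial training is not analyzed. We claim no quantum advantage.

## II. Background

### A. Quantum image representations

An image is a vector $x\in[0,1]^N$, where $N=2^A$ and $A$ is even. We also view it as a function on the unit square that is constant on pixels. Pixel $j$ has center $u_j$. In Morton order, fixing the first $2l$ address bits selects a dyadic square of side $2^{-l}$. We use

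$$\|x\|^2=\frac1N\sum_jx_j^2,\qquad |x|_{\rm BV}=\frac1{\sqrt N}\sum_{\{i,j\}\text{ adjacent}}|x_i-x_j| .$$

The second quantity is the variation of the function on the square. A bound on it allows sharp edges of finite total length.

With $R(t)=e^{-itY}$, the FRQI state of $x$ is $N^{-1/2}\sum_jR(\pi x_j/2)|0\rangle\otimes|j\rangle$. For a general state, let $p_{c,j}$ be the probability of color $c$ and address $j$, and let $p_j=p_{0,j}+p_{1,j}$. The decoder of Ref. [1] returns

$$x_j=\frac2\pi\arcsin\sqrt{p_{1,j}/p_j},\tag{1}$$

with $x_j=1/2$ if $p_j=0$. With finitely many shots, counts replace the probabilities.

### B. Generative modeling

A *generator* draws a standard Gaussian vector $z$ and an independent uniform mode $m\in\{1,\dots,M\}$. It applies a list of gates to $|0\rangle^{\otimes(A+1)}$ and decodes by Eq. (1). Each gate is a CNOT or a one-qubit rotation $e^{-itX}$, $e^{-itY}$ or $e^{-itZ}$ with

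$$t=\mu+\sigma z_a .$$

The center $\mu$ and the *width* $\sigma$ are arbitrary real parameters of the gate. A gate may be conditioned on one value of $m$. The *size* of the generator is the larger of $M$ and the number of listed gates. This model includes the ansatz of Ref. [1].

A generator is *flat* if $M=1$ and its state is $N^{-1/2}\sum_jU_j(z)|0\rangle\otimes|j\rangle$ for one-qubit unitaries $U_j(z)$. Then $p_j=1/N$ for every $z$.

We compare the generated law $Q$ with a target $P$ in the Wasserstein distances $W_1\le W_2$ induced by $\|\cdot\|$. Throughout, $0<\varepsilon\le1/2$.

## III. Method

We keep the register, noise input and decoder of Ref. [1] and replace its circuit. In our design the address register acts as a control, and the color qubit performs all nonlinear processing. Proofs are in App. B.

### (1) Noise processing

Write $\operatorname{sq}(t)=\operatorname{sgn}\sin t$. The basic element reverses the rotation axis of a qubit according to this sign.

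**Lemma 1 (switch).** *For $0<\delta,\eta\le1/2$ there are fixed $V_i\in SU(2)$ and real $k_i=O(1/\delta)$ such that*

$$S(t)=V_0R(k_1t)V_1\cdots R(k_\Lambda t)V_\Lambda,\qquad \Lambda=O\big(\log^3(1/\delta)\log(1/\eta)\big),$$

*satisfies $\|S(t)YS(t)^\dagger-\operatorname{sq}(t)Y\|\le\eta$ whenever $\operatorname{dist}(t,\pi\mathbb Z)\ge\delta$.*

Since $R(\theta)=\cos\theta-i\sin\theta\,Y$, it follows that

$$\big\|S(t)R(\theta)S(t)^\dagger-R(\operatorname{sq}(t)\,\theta)\big\|\le\eta\quad\text{for all }\theta\in\mathbb R.\tag{2}$$

Neither the cost nor the error depends on $\theta$. A switched rotation can therefore serve as a high-frequency input to another switch.

### (2) Generator design

A *program* is a real function $g(z,j)$ built by the following rules. Each program has a size $s$ and a depth $D$.

- **Leaves** have depth 0. One kind is $(\mu+\sigma z_a)\mathbf 1[j\in C]$, where $C$ fixes $l\ge0$ address bits. It has size $l+1$. The other kind is an arbitrary table $g(j)$, of size $N$.
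- **Linear combinations** add the sizes and take the largest depth.
- **Switches** $\operatorname{sq}(f)\,g$ have size $s(f)+s(g)$ and depth $\max\{D(f)+1,D(g)\}$.

A point $(z,j)$ is *$\delta$-regular* if every switch argument there is at least $\delta$ away from $\pi\mathbb Z$. Where $0<|f|\le F$, a step function is the program

$$[f>0]\,g=\tfrac12g+\tfrac12\operatorname{sq}(f/F)\,g.\tag{3}$$

Its new switch is $\delta$-regular when $|f|\ge\delta F$.

**Lemma 2 (compiler).** *For a program $g$ of size $s$ and depth $D$, and $0<\delta\le1/2$, there is a flat generator of size $A+O_D\big(s\log^{4D}(s/(\varepsilon\delta))\big)$ such that $\|U_j(z)-R(\pi g(z,j)/2)\|\le\varepsilon$ at all $\delta$-regular points.*

### (3) Decoding

Let $x(v)$ be the gray value that Eq. (1) assigns to a pair of color amplitudes $v\in\mathbb C^2$. Then

$$|x(v)-x(v')|\le|v-v'|/r\qquad\text{if }|v|,|v'|\ge r>0.\tag{4}$$

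The state $R(\pi g/2)|0\rangle$ decodes to $\operatorname{dist}(g,2\mathbb Z)$. This map is 1-Lipschitz and fixes $[0,1]$. At regular points, the generator of Lemma 2 therefore satisfies

$$|x_j(z)-y|\le\varepsilon+|g(z,j)-y|\qquad\text{for every }y\in[0,1].\tag{5}$$

## IV. Results

We address four questions: (i) the size needed for general image distributions, (ii) the savings available for structured ones, (iii) the role of noise tuning, and (iv) the cost of finite measurements. Proofs are in App. C.

### A. Generating diverse images with near-optimal size

Fix an integer $d\ge1$ and constants $B\ge2^d$ and $V\ge1$. Let $\mathcal D_N$ consist of the laws on $[0,1]^N$ whose support

- contains only images with $|x|_{\rm BV}\le V$, and
- can be covered by at most $Br^{-d}$ balls of radius $r$, for each $0<r\le1$.

No density, smoothness or connectedness is assumed. A dataset may have any number of classes, since their constants $B$ add.

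**Theorem 1.** *The following hold with constants that depend only on $d,B,V$.*

*(a) For every $N$ and every $P\in\mathcal D_N$, a flat generator with one Gaussian input achieves $W_2(Q,P)\le\varepsilon$ with size*

$$A+O\Big(\varepsilon^{-d}\big[\min\{N,\ \varepsilon^{-2}\log(1/\varepsilon)\}+\log^4(1/\varepsilon)\big]\Big).$$

*(b) For $N\ge N_0(d)$ and $\varepsilon\le\varepsilon_0(d)$, there is $P\in\mathcal D_N$ such that every generator with $W_1(Q,P)\le\varepsilon$ has size*

$$\Omega\left(\frac{\varepsilon^{-d}\min\{N,\varepsilon^{-2}\}}{\log(A/\varepsilon)}\right).$$

*Part (b) also holds if the image is computed from $T$ computational-basis shots by any decoder fixed in advance. The denominator is then $\log(NT/\varepsilon)$.*

Up to logarithms, the cost grows linearly with the pixel count until $N\approx\varepsilon^{-2}$ and then saturates. No change of ansatz, number of modes or noise tuning improves this law by more than logarithmic factors.

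Part (b) needs more than a parameter count. Widths are unbounded, and the one-parameter family $\operatorname{sq}(\sigma z)$ already has infinite VC dimension. The decoder is also discontinuous where $p_j=0$. Our proof evaluates a generator on pairwise independent noise samples that lie on wrapped arithmetic progressions. These samples are random enough to identify its law. Yet on all of them together, each gate is described by only three angles.

The circuit in part (a) can be built from data. For $d\ge3$, the empirical law of $O(\varepsilon^{-d})$ samples has expected $W_1$ distance at most $\varepsilon$ from $P$ [11]. That law belongs to $\mathcal D_N$, so applying the construction to it gives $\mathbb E\,W_1(Q,P)\le2\varepsilon$. The number of samples does not depend on $N$.

### B. Reproducing structured generators pixel by pixel

The worst-case construction stores a finite set of representative images. When the data have a short generative description, the circuit can evaluate that description instead. We say that a generator *reproduces* a map $z\mapsto y(z)\in[0,1]^N$ if

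$$\Pr_z\Big[\max_j|x_j(z)-y_j(z)|\le\varepsilon\Big]\ge1-\varepsilon.\tag{6}$$

A *scene* is an ordered list of $k$ objects, each depending on at most $d$ components of $z$. An object occupies the region where at most $p$ inequalities $f(z,u)>0$ all hold, and has a shading $c(z,u)$. All $f$ and $c$ are polynomials of degree at most $p$ with coefficients bounded by $2^b$, and each $f$ has integer coefficients. A pixel shows the shading of the first object that contains its center, or 0 if there is none. We assume that the values shown lie in $[0,1]$. Examples are overlapping polygons and ellipses with random positions and shapes.

**Theorem 2.** *Let $b\ge1$.*

*(a) Let $y_j(z)\in[0,1]$ be computed from $z$ and the bits of $j$ by a ReLU network with $D\ge1$ hidden layers. Suppose that its weights and biases are bounded by $2^b$, and that it has $\Pi$ paths from an input or a bias to the output. Then a flat generator reproduces $y$ with size*

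$$O_D(\Pi L^{4D}),\qquad L=b+\log(\Pi N/\varepsilon).$$

*(b) A flat generator reproduces any scene with size*

$$O_{d,p}(k^2L^{p+12}),\qquad L=b+\log(kN/\varepsilon).$$

At fixed depth, $\Pi$ is polynomial in the size of the network. Two hidden layers of width $w$ with $d$ noise inputs give $\Pi=O((d+A)w^2)$. The dependence on the latent dimension is then nearly linear, whereas it is exponential in Theorem 1.

Part (a) also covers networks with one output $y_i\in[0,1]$ per pixel. One more layer selects the pixel, since $y_j=\sum_i\operatorname{ReLU}(y_i-\operatorname{Ham}(i,j))$ and the Hamming distance is affine in the bits of $j$. Color images are included by treating the channel qubits as address qubits, as in Ref. [1].

### C. Impact of noise widths and modes

The circuits above use noise widths on many scales. The next result shows that large widths are needed already for a *moving edge*. This is the law $P_{\rm edge}$ of $y_j=\mathbf 1[u_{j,1}<z]$, with $z$ a standard Gaussian.

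**Theorem 3.** *Let $N\ge64$. Consider a generator with $M\le\sqrt N/8$ modes whose address probabilities always satisfy $p_j\ge\kappa/N$, where $\kappa>0$. Suppose that in each mode the applied gates have $\sum|\sigma|\le\Gamma$. Then*

$$W_2(Q,P_{\rm edge})\ge\frac1{36M\,(1+4\Gamma/\sqrt\kappa)}.$$

Take $\kappa$ constant and all widths bounded by a constant. Ask for error $N^{-1/2}$, which is the error of one wrong pixel. Theorem 3 then forces size $\Omega(N^{1/4})$. It forces $\Omega(\sqrt N)$ for the ansatz of Ref. [1], where each mode has its own copy of every noise gate.

The edge is a scene with $k=d=p=1$. Theorem 2(b), applied with accuracy $1/(2N)$, reaches the same error with one mode and $\operatorname{polylog}N$ gates.

### D. Finite measurement shots

In Ref. [1], uniform address probabilities are encouraged by training under shot noise. Flat generators have them by construction.

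**Proposition 4.** *For a flat generator and every $z$, the image $\hat x$ decoded from $T$ shots satisfies $\mathbb E\|\hat x-x(z)\|^2\le2N/T$. For a black-and-white scene, a generator of the size in Theorem 2(b) and $T=\lceil N\ln(2N/\varepsilon)\rceil$ shots give $\hat x=y(z)$ exactly, with probability at least $1-\varepsilon$.*

## V. Discussion

Theorem 1 extends the finding of Ref. [1] from $32\times32$ benchmarks to all resolutions, and gives its cost. It also makes logarithmic-qubit universality [7] quantitative. By Theorem 2(a), any sample quality reached by a fixed-depth ReLU generator is available at polynomial size to a quantum generator without tricks.

Several ingredients are borrowed.

- Computing Boolean functions in constant memory goes back to Barrington and has one-qubit versions [12].
- Lemma 1 combines Maurey-type sampling of terms, as in qDRIFT [13], with a flat composite-pulse polynomial [14]. The relation between tunable and fixed uploads is studied in Ref. [15].
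- Selecting representatives by quantiles of one noise variable follows the classical construction of Ref. [16].
- The lower bound combines two-point sampling [17] with sign-pattern counting [18].
- Lipschitz obstructions related to Theorem 3 appear in Refs. [5, 19].

The new results are the polylogarithmic switch for real-valued inputs, its use as a compiler, and the size bounds for distributions.

The bounds are asymptotic. The constants in Lemma 1 are large, and we do not claim fewer gates than Ref. [1] at $32\times32$ pixels. Gates are assumed noiseless. Large widths require extra digits in the classical evaluation of $\mu+\sigma z_a$, but no longer pulses, because angles are reduced modulo $2\pi$.

**Future work.** It remains to close the logarithmic gap in Theorem 1 and to find switches with small constants. It is also open whether adversarial training can find circuits of this form.

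## VI. Conclusion

A single circuit on $\log_2N+1$ qubits can generate every distribution in $\mathcal D_N$. The required size is $\varepsilon^{-d}\min\{N,\varepsilon^{-2}\}$ up to logarithms. For polynomial scenes it falls to $\operatorname{polylog}(N/\varepsilon)$, with a guarantee on every pixel. Neither result needs patches, a trained classical decoder or multimodal noise.

## Appendix A: Comparison with previous works

| Ref. | Classical help at sampling time | Evidence | Size bound for error $\varepsilon$ |
|---|---|---|---|
| [1] | Affine noise map and mode table | Simulation at $32\times32$ | None |
| [3] | Neural noise encoder | Simulation | None |
| [4] | Neural network at each pixel | Simulation at $28\times28$ | None |
| [7] | Noise upload | Universality proof | None |
| This work | Affine noise map | Proof for arbitrary resolution | Optimal up to logarithms |

## Appendix B: Methodological details

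### 1. Proof of Eq. (4)

Replacing amplitudes by their moduli does not increase $|v-v'|$. The resulting vectors lie in the first quadrant, at an angle $\Delta\le\pi/2$ to each other. Their distance is at least $r\sin\Delta\ge2r\Delta/\pi=r|x(v)-x(v')|$. ∎

### 2. Proof of Lemma 1

*Step 1: a Fourier series of small weight.* Let $n=\lceil500/\delta\rceil$. The Fejér mean of $\frac\pi4\operatorname{sq}$ is

$$h(t)=\sum_{0<k<n,\ k\text{ odd}}c_k\sin kt,\qquad c_k=\frac{1-k/n}k .$$

Its weight $w=\sum c_k$ is at most $1+\ln n$. The Fejér kernel has mean 1 on $[-\pi,\pi]$ and is at most $\pi^2/(ns^2)$ at $s$. Hence, if $\operatorname{dist}(t,\pi\mathbb Z)\ge\delta$,

$$\big|h(t)-\tfrac\pi4\operatorname{sq}(t)\big|\le\frac{\pi^2}{2n\delta}\le0.01 .$$

*Step 2: few frequencies.* Draw $k_1,\dots,k_K$ independently with probabilities $c_k/w$, and put $\hat h(t)=\frac wK\sum_i\sin k_it$. For fixed $t$, Hoeffding's inequality gives

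$$\Pr\big[|\hat h(t)-h(t)|>0.005\big]\le2e^{-K(0.005)^2/(2w^2)}.$$

Both functions are $wn$-Lipschitz and $2\pi$-periodic. A union bound over a grid of $O(wn)$ points yields a choice with $\sup|\hat h-h|\le0.01$ and $K=O(w^2\log(wn))=O(\log^3(1/\delta))$. We also take $K\ge25w^2$.

*Step 3: small rotations.* Put $\lambda=w/(2K)$. Since $R(t/2)ZR(-t/2)=\cos t\,Z+\sin t\,X$,

$$\begin{aligned}B_k(t)&:=R(kt/2)\,e^{-i\lambda Z}R(-kt)\,e^{i\lambda Z}R(kt/2)\\&=e^{-i\lambda(\cos kt\,Z+\sin kt\,X)}\,e^{-i\lambda(-\cos kt\,Z+\sin kt\,X)}.\end{aligned}$$

Anti-Hermitian matrices satisfy $\|e^Ee^{E'}-e^{E+E'}\|\le\frac12\|[E,E']\|$. So $B_k(t)$ is within $\lambda^2$ of $e^{-2i\lambda\sin(kt)X}$, and $\prod_iB_{k_i}(t)$ is within $K\lambda^2\le0.01$ of $e^{-i\hat h(t)X}$.

Let $U=e^{i\pi X/4}\prod_iB_{k_i}(t)$ and $q=\operatorname{sq}(t)$. For admissible $t$, the matrix $U$ is within $0.03$ of $I$ if $q=1$, and of $iX$ if $q=-1$. Let $|y\rangle$ be the $+1$ eigenvector of $Y$, and put $a=|\langle y|U|y\rangle|$. Then $a^2$ is within $0.06$ of $(1+q)/2$.

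*Step 4: amplification.* We use Theorem 3 of Ref. [20], with $Y$ in place of $Z$. Let $\Phi,\Psi\in\mathbb C[a]$ have degrees at most $r$ and $r-1$, and the parities of $r$ and $r-1$. Suppose that $|\Phi|^2+(1-a^2)|\Psi|^2=1$ on $[-1,1]$. Then there are phases $\phi_l$ with

$$\langle y|e^{i\phi_0Y}\prod_{l=1}^r\big(We^{i\phi_lY}\big)|y\rangle=\Phi(a),\qquad W=e^{i\arccos(a)X}.$$

Take $r\equiv1\pmod4$, and let $H(p)$ be the polynomial $\Pr[\operatorname{Bin}(r,p)>r/2]$. It satisfies $H(0)=0$ and $H(p)+H(1-p)=1$. Its derivative is a positive multiple of $[p(1-p)]^{(r-1)/2}$, which is nonnegative on $\mathbb R$. Thus $H(p)/p$ is nonnegative on $\mathbb R$, and equals $|f(p)|^2$ for a complex polynomial $f$ of degree $(r-1)/2$. The pair $\Phi(a)=af(a^2)$, $\Psi(a)=f(1-a^2)$ meets the hypotheses.

Write $U=e^{i\alpha Y}We^{i\beta Y}$ in Euler form. Then $YU^\dagger Y=e^{-i\beta Y}We^{-i\alpha Y}$. Define $S$ by replacing the $r$ factors $W$ alternately by $U$ and $YU^\dagger Y$. The inner phases $\alpha,\beta$ cancel, so $|\langle y|S|y\rangle|^2=H(a^2)$.

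For $p\le0.06$, Chernoff's bound gives $H(p)\le(4p(1-p))^{r/2}\le2^{-r}$. The operator $SYS^\dagger$ is a unit Pauli vector with $Y$ component $2H(a^2)-1$. Therefore

$$\|SYS^\dagger-qY\|^2=2-2q\big(2H(a^2)-1\big)\le4\cdot2^{-r}.$$

Take $r=O(\log(1/\eta))$. The length of $S$ is $\Lambda=3Kr$. ∎

### 3. Proof of Lemma 2

For every program $g$ and *every* real $\omega$, we build a circuit that is block diagonal in $j$ and has at most $c(g)$ gates. At regular points its block is within $\eta\,c(g)$ of $R(\omega g(z,j))$. Global phases are ignored.

*Leaves.* These are implemented exactly with $O(s)$ gates. A table is a uniformly controlled rotation, which takes $N$ rotations and $N$ CNOTs [21]. Rotations with at most one control take $O(1)$ gates.

For $R(t)$ with $l\ge2$ controls, use $R(t)=XR(-t/2)XR(t/2)$. Control the two rotations by the last control, and the two $X$ gates by all the others. A multi-controlled $X$ takes $O(l)$ gates given one borrowed qubit in an arbitrary state [22], and the last control serves as that qubit. All angles remain affine in $z_a$.

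*Linear combinations.* Absorb the coefficients into $\omega$ and concatenate the circuits. Costs and errors add.

*Switches.* For $g'=\operatorname{sq}(f)g$, replace each $R(k_it)$ in $S(t)$ by the circuit for $f$ with $\omega=k_i$. Conjugate the circuit for $g$ by the result. Each $V_i$ takes three rotations, so the gate count is at most $c(g)+2\Lambda c(f)+6(\Lambda+1)$. We may therefore set

$$c(g')=c(g)+14\Lambda\,c(f).\tag{7}$$

By Eq. (2), the error is at most $\eta c(g)+2\Lambda\eta c(f)+\eta\le\eta c(g')$.

Induction gives $c(g)=O(s(14\Lambda)^D)$. Choose $\eta=(\varepsilon\delta/s)^{C}$, with $C$ large in terms of $D$. Then $\Lambda=O_D(\log^4(s/(\varepsilon\delta)))$ and $\eta c(g)\le\varepsilon$. Apply $R(\pi/4)$ to each address qubit, followed by the circuit for $g$ with $\omega=\pi/2$. ∎

## Appendix C: Proofs of the results

### 1. Theorem 1(a)

Choose a maximal set $y_1,\dots,y_J$ in the support of $P$ with mutual distances greater than $\varepsilon/4$. The covering condition gives $J\le B(8/\varepsilon)^d$. Moving each image to a nearest $y_i$ gives a law $\sum_iq_i\delta_{y_i}$ within $\varepsilon/4$ of $P$ in $W_2$.

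Next we compress the $y_i$. On the unit square, the best $k$-term Haar approximation of a function $y$ has $L^2$ error $O(|y|_{\rm BV}/\sqrt k)$ [23]. Let $E_ly$ denote the average of $y$ over dyadic squares of side $2^{-l}$. For $0\le y\le1$, the $L^1$ Poincaré inequality gives

$$\|y-E_ly\|^2\le\|y-E_ly\|_{L^1}=O(2^{-l}|y|_{\rm BV}).$$

Keep the largest $O(\varepsilon^{-2})$ Haar terms of $y_i$, and discard those beyond level $l=O(\log(1/\varepsilon))$. By orthogonality, the result $\tilde y_i$ satisfies $\|\tilde y_i-y_i\|\le\varepsilon/4$ for suitable constants. Each remaining Haar function is a sum of at most four leaves of size $O(l)$. Alternatively, take $\tilde y_i=y_i$ as a table. So $\tilde y_i$ is a program of depth 0 and size

$$s_0=O\big(\min\{N,\varepsilon^{-2}\log(1/\varepsilon)\}\big).$$

Put $\zeta=6/\varepsilon$. Let $\tau_i$ be the Gaussian quantile of $q_1+\dots+q_i$, clipped to $[-\zeta,\zeta]$. Using Eq. (3) with $F=2\zeta$, define

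$$g=\tilde y_1+\sum_{i<J}[z-\tau_i>0]\,(\tilde y_{i+1}-\tilde y_i).$$

Take $\delta=\varepsilon^2/(36JF)$. The event that $|z|\ge\zeta$, or that some $|z-\tau_i|<\delta F$, has probability at most $\varepsilon^2/18$. Outside it, all points are regular, and $g=\tilde y_i$ on the $i$th quantile interval.

Equation (7) gives $c(g)=O(J(s_0+\Lambda))$. A circuit error of $\varepsilon/4$ is reached with $\Lambda=O(\log^4(1/\varepsilon))$. Couple the output to $y_i$ on the $i$th interval and use Eq. (5). The net, the compression, the circuit and the exceptional event each contribute at most $\varepsilon/4$ to $W_2$. ∎

### 2. Theorem 1(b)

*Step 1: many separated targets.* Let $a=600\varepsilon$. Let $n$ be the largest power of 4 not exceeding $\min\{N,(4a)^{-2}\}$, and divide the image into $n$ dyadic blocks. Let $d'\in[d,2d)$ be a power of 2, and divide the upper half of the image into $d'$ equal vertical strips. For $N\ge N_0$ and $\varepsilon\le\varepsilon_0$, the strips are unions of blocks.

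Give each of the first $d$ strips a gray value in $[0,1/(6d)]$ that is a multiple of $a\sqrt{2d'}$. Leave the other strips black. This gives $J=\Theta(\varepsilon^{-d})$ upper halves, at mutual distance at least $a$.

A word $\beta\in\{0,1\}^{J\times n/2}$ completes the $i$th upper half by giving the $n/2$ lower blocks the values $a\beta_{i,1},\dots,a\beta_{i,n/2}$. Let $P_\beta$ be uniform on the $J$ resulting images.

We check that $P_\beta\in\mathcal D_N$. Each strip has perimeter at most 3, so $|x|_{\rm BV}\le\frac12+2a\sqrt n\le1$. For $a\le r\le1$, group the vectors of strip values into at most $(2/r)^d$ cubes of side $r$. Images in one group are within $(r^2/2+a^2/2)^{1/2}\le r$ of each other. For $r<a$, use $J\le(2/a)^d\le(2/r)^d$.

The $i$th image of $P_\beta$ has distance at least $a\operatorname{Ham}(\beta_i,\beta'_i)/n$ from the support of $P_{\beta'}$. The Varshamov–Gilbert bound [24] supplies at least $2^{Jn/16}$ words with mutual Hamming distance at least $Jn/16$. For distinct words of this code,

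$$W_1(P_\beta,P_{\beta'})\ge a/16>32\varepsilon.\tag{8}$$

Suppose that each of these targets has a generator of size at most $G$ and error at most $\varepsilon$. We may assume $G\le Jn$, since otherwise the bound already holds. Each generator uses at most $G$ noise coordinates.

*Step 2: structured noise samples.* Let $h=c\varepsilon/G$ for a small absolute constant $c$, and let $H=\lceil h^{-2}\rceil$. Replace each Gaussian coordinate $z$ by $h(I+v)$. Here $I$ is $\lfloor z/h\rfloor$ clipped to $[-H,H]$, and $v$ is independent and uniform on $[0,1)$.

The Gaussian density has bounded variation, and the clipped tail has mass at most $h^2$. So the law of each coordinate changes by $O(h)$ in total variation distance, and the joint law by at most $\varepsilon$. The image space has diameter 1, so the new output law $Q_\beta$ satisfies $W_1(Q_\beta,P_\beta)\le2\varepsilon$.

Write $I=\varphi(w)$, with $w$ uniform on $[0,1)$ and $\varphi$ a step function with at most $2H+1$ pieces. Let $K=\lceil J/\varepsilon^2\rceil$. For each coordinate draw four independent uniform *seeds* $w,w',v,v'$. With $\{\cdot\}$ denoting the fractional part, set

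$$z^{(k)}=h\big(\varphi(\{w+kw'\})+\{v+kv'\}\big)=h(i_k+v+kv'),\qquad k=1,\dots,K.\tag{9}$$

The $i_k$ are integers with $|i_k|\le H+K$. Two further seeds $e,e'$ give the modes $m_k=1+\lfloor M\{e+ke'\}\rfloor$.

For $k\ne k'$, the map $(w,w')\mapsto(w+kw',w+k'w')$ has a nonsingular integer matrix, so it preserves the uniform law on the torus. The $K$ generated images are therefore pairwise independent, each with law $Q_\beta$.

*Step 3: the samples identify the target.* Let $P$ have $J$ atoms, and let $Q_K$ be the empirical law of $K$ pairwise independent samples from $Q$. Then

$$\mathbb E\,W_1(Q_K,P)\le3W_1(Q,P)+\tfrac12\sqrt{J/K}.\tag{10}$$

To see this, move every sample to a nearest atom, at an expected cost of at most $W_1(Q,P)$. The moved law is within $2W_1(Q,P)$ of $P$. If its weights are $q_i$, the moved empirical law differs from it by at most $\frac12\sum_i\sqrt{q_i/K}\le\frac12\sqrt{J/K}$ in expected total variation distance.

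For a pixel position $o$ within a block, let $x^{(o)}$ fill each block with the value of $x$ at that position. If $y$ is constant on blocks, the mean over $o$ of $\|x^{(o)}-y\|^2$ equals $\|x-y\|^2$. So the map $x\mapsto x^{(o)}$ does not increase the $W_1$ distance to $P_\beta$, on average over $o$.

Apply this map to the $K$ samples, and round all values down to multiples of $\varepsilon$. Call the resulting list a *record*. By Eq. (10), its empirical law is within $6\varepsilon+\varepsilon/2+\varepsilon<8\varepsilon$ of $P_\beta$, on average over $o$ and the seeds.

Now average over $\beta$ as well, and fix an $o$ for which the average is below $8\varepsilon$. By Markov's inequality, at least half of the codewords have a choice of seeds whose record is within $16\varepsilon$ of $P_\beta$. By Eq. (8), these records are distinct. For this fixed $o$, generators of size at most $G$ thus produce at least $2^{Jn/16-1}$ records.

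*Step 4: there are few records.* The gate types, qubits, noise indices, mode conditions and $M$ can be chosen in $(AG)^{O(G)}$ ways.

For one coordinate, the sequence $(i_k)$ is determined by the positions of $(w,w')$ and $(v,v')$ in two fixed arrangements of $O(K^2H)$ lines. It therefore has $(KH)^{O(1)}$ possible values. Likewise, $(m_k)$ has $(KM)^{O(1)}$ possible values. Altogether there are $(AGKH)^{O(G)}$ discrete choices. Fix one of them.

By Eq. (9), the angle of a gate in sample $k$ is

$$\alpha_1+k\alpha_2+i_k\alpha_3,\qquad\text{where }\alpha_1=\mu+\sigma hv,\quad\alpha_2=\sigma hv',\quad\alpha_3=\sigma h.$$

Its matrix entries are polynomials of degree at most $1+2K+H$ in the six numbers $\cos\alpha_l,\sin\alpha_l$. This holds however large $\sigma$ is. All outcome probabilities of all samples are thus real polynomials of degree at most $2G(1+2K+H)$ in the same $6G$ variables.

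The record is determined by the signs of

$$p_j\quad\text{and}\quad p_{1,j}-\sin^2(\pi l\varepsilon/2)\,p_j\qquad(l=1,\dots,\lfloor1/\varepsilon\rfloor),$$

for the $n$ selected pixels and the $K$ samples. These are $O(Kn/\varepsilon)$ polynomials.

By Warren's theorem, $s\ge\nu$ real polynomials of degree at most $\Delta$ in $\nu$ variables have at most $(8e\Delta s/\nu)^\nu$ sign patterns, zeros included [18]. Each of $G,K,H,n$ is at most $\varepsilon^{-O(1)}$. The total number of records is therefore $(A/\varepsilon)^{O(G)}$. Comparison with Step 3 gives $G=\Omega(Jn/\log(A/\varepsilon))$.

*Finite shots.* Generate shot $t$ of sample $k$ by comparing an independent uniform number $\xi_{k,t}$ with the $2N$ cumulative outcome probabilities. Let the record be the list of decoded images, without subsampling or rounding. These images are still pairwise independent, so Step 3 applies with the array $\xi$ in place of $o$. For fixed $\xi$, the record is determined by the signs of $2NKT$ polynomials. Step 4 then gives at most $(NT/\varepsilon)^{O(G)}$ records. ∎

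### 3. Theorem 2

*(a)* Every unit is counted as having a bias, so at most $\Pi$ paths lead from hidden units to the output. Put $\zeta=2\Pi/\varepsilon$. With probability at least $1-\varepsilon/2$, all noise inputs that reach the output satisfy $|z_a|<\zeta$. We work on this event.

Let $\gamma=\varepsilon/(2\Pi2^{bD})$. Replace each unit $\operatorname{ReLU}(f)$ by $[f-\tau>0]f$, with its own independent threshold $\tau$, uniform on $[0,\gamma]$. This function differs from ReLU by at most $\gamma$. Since ReLU is 1-Lipschitz, summing along paths shows that the output changes by at most $\gamma\Pi2^{bD}=\varepsilon/2$.

All arguments $f-\tau$ are bounded by $F=\Pi2^{b(D+1)}\zeta+1$. The threshold of a unit is independent of its input $f$. Hence $\Pr[|f-\tau|<\delta F]\le2\delta F/\gamma$ for each unit and each pixel. Take $\delta=\varepsilon\gamma/(4\Pi NF)$. A union bound shows that regularity fails somewhere with probability at most $\varepsilon/2$ over $z$ and the thresholds. Fix thresholds for which this bound holds over $z$ alone.

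Unroll the network into a program. Inputs and biases are leaves of size at most 2. By Eq. (3), each hidden layer multiplies the size by at most 4 and adds 1 to the depth. The program therefore has depth at most $D$ and size at most $2\cdot4^D\Pi$. Also $\log(1/\delta)=O_D(L)$. Lemma 2 with error $\varepsilon/2$, together with Eq. (5), proves the claim.

*(b)* Put $\zeta=4kd/\varepsilon$. With probability at least $1-\varepsilon/4$, all noise components in use satisfy $|z_a|<\zeta$. For $t=(1-z_a/\zeta)/2$, the binary expansion of $t$ gives, almost surely on this event,

$$z_a=\zeta\sum_{l\ge1}2^{-l}\operatorname{sq}(2^l\pi t).$$

Truncate this sum after $\ell$ terms, and substitute it into each polynomial of the scene. The coordinates of $u_j$ are affine in the address bits. After expansion, each polynomial $f$ becomes a sum $\tilde f$ of $O((\ell+A)^p)$ terms. Each term consists of at most $p$ switches with affine arguments, applied to a leaf that fixes at most $p$ bits. Thus $\tilde f$ has depth at most 1 and size $O((\ell+A)^p)$, and $|\tilde f-f|=O(2^b\zeta^p2^{-\ell})$.

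Consider a boundary polynomial $f$ and a pixel $j$. The coordinates of $u_j$ are multiples of $1/(2\sqrt N)$. So $f(\cdot,u_j)$ is either identically zero or has a coefficient of modulus at least $(2\sqrt N)^{-p}$. In the second case, equivalence of norms shows that its Gaussian $L^2$ norm is $\Omega_{d,p}(N^{-p/2})$.

The Carbery–Wright inequality [25] states that a nonzero polynomial of degree at most $p$ in Gaussian variables satisfies $\Pr[|f|\le\alpha\|f\|_2]=O(p\,\alpha^{1/p})$. There are at most $kpN$ values $f(z,u_j)$. Hence there is $\gamma$ with $\log(1/\gamma)=O(L)$ such that, with probability at least $1-\varepsilon/4$, each of them is zero or exceeds $4\gamma$ in modulus.

Choose $\ell=O(L)$ so that all truncation errors are at most $\min\{\gamma,\varepsilon/2\}$. Then $|\tilde f-2\gamma|\ge\gamma$, and $\tilde f-2\gamma>0$ exactly when $f>0$. The indicator $o_i$ of object $i$ is a product of at most $p$ such steps. It has depth at most 2 and size $O(L^p)$. The program

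$$g=\sum_i\Big[o_i-\sum_{i'<i}o_{i'}-\tfrac12>0\Big]\,\tilde c_i$$

selects the first object that covers the pixel, so it is within $\varepsilon/2$ of the scene. It has depth at most 3 and size $O(k^2L^p)$.

The step arguments have moduli between $e^{-O(L)}$ and $e^{O(L)}$. Each of the at most $kd\ell$ digit switches is irregular with probability at most $\zeta\delta$. So some $\delta=e^{-O(L)}$ makes all pixels regular, outside a further event of probability at most $\varepsilon/4$. Lemma 2 with error $\varepsilon/2$ and Eq. (5) finish the proof. ∎

### 4. Theorem 3

Within one mode, the state is $\Gamma$-Lipschitz in $z$. Apply Eq. (4) with $r=\sqrt{\kappa/N}$, square, and average over pixels. This shows that $z\mapsto x(z)$ is Lipschitz with constant $\lambda=\Gamma/\sqrt\kappa$.

Let $\phi(s)=3s^2-2s^3$ and $h(x)=N^{-1}\sum_j\phi(x_j)$. On $[0,1]$ we have $0\le\phi'(s)\le\min\{3/2,\,6s,\,6(1-s)\}$. By the Cauchy–Schwarz inequality, for almost every $z$,

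$$|\nabla_zh(x(z))|\le6\lambda\operatorname{dist}\big(x(z),\{0,1\}^N\big).$$

Write $W=W_2(Q,P_{\rm edge})$. The target is supported on $\{0,1\}^N$, so the mean square of the distance on the right is at most $W^2$. Apply the Gaussian Poincaré inequality $\operatorname{Var}f\le\mathbb E|\nabla f|^2$ in each mode. It gives

$$\big\|h(x)-\mathbb E[h(x)\mid m]\big\|_{L^2}\le6\lambda W.$$

Couple $x$ optimally to a target image $y$. Then $h(y)$ is the white fraction of $y$, and $\|h(x)-h(y)\|_{L^2}\le\frac32W$. Hence

$$\big\|h(y)-\mathbb E[h(x)\mid m]\big\|_{L^2}\le\tfrac32(1+4\lambda)W.\tag{11}$$

The Gaussian density exceeds $0.24$ on $[0,1]$. So $h(y)$ takes each value $l/\sqrt N$ with $1\le l<\sqrt N$ with probability at least $0.24/\sqrt N$. At most $\sqrt N/4+M\le3\sqrt N/8$ of these values lie within $1/(8M)$ of one of the $M$ conditional means. At least $\sqrt N/2$ values remain.

The left side of Eq. (11) is therefore at least $\sqrt{0.12}/(8M)\ge1/(24M)$, which proves the claim. ∎

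### 5. Proposition 4

Suppose that pixel $j$ is observed $n_j\ge1$ times. Let $p$ be its conditional probability of color 1, and $\hat p$ the observed frequency. If $p\in\{0,1\}$, there is no error. Otherwise Eq. (4) gives

$$|\hat x_j-x_j|^2\le\big(\sqrt{\hat p}-\sqrt p\big)^2+\big(\sqrt{1-\hat p}-\sqrt{1-p}\big)^2\le\frac{(\hat p-p)^2}{p(1-p)}.$$

The right side has mean $1/n_j$. For every $n_j\ge0$, the conditional mean squared error is thus at most $2/(n_j+1)$. Since $n_j\sim\operatorname{Bin}(T,1/N)$, we have $\mathbb E[1/(n_j+1)]\le N/(T+1)$. This proves the first claim.

For the second, apply Theorem 2(b) with accuracy $\varepsilon'=\varepsilon/(4T)$. This changes $L$ by at most a constant factor. There are three ways to fail.

- The event in Eq. (6) fails, with probability at most $\varepsilon'$.
- On that event, some shot shows the wrong color, with probability at most $T\sin^2(\pi\varepsilon'/2)\le\varepsilon/4$.
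- Some pixel is never observed, with probability at most $Ne^{-T/N}\le\varepsilon/2$.

These probabilities sum to at most $\varepsilon$. ∎

## References

[1] J. Jäger, F. J. Kiwit and C. A. Riofrío, *Scaling quantum machine learning without tricks: Full-resolution and diverse image generation*, arXiv:2603.00233.

[2] P. Q. Le, F. Dong and K. Hirota, Quantum Inf. Process. **10**, 63 (2011).

[3] X. Yang et al., *End-to-end QGAN-based image synthesis via neural noise encoding and intensity calibration*, arXiv:2603.18554.

[4] X. Yang et al., *CoQui: A coordinate-conditioned quantum implicit generative adversarial network for end-to-end image generation*, arXiv:2608.11884.

[5] X. Yang et al., *Quantum fidelity landscape-guided prior calibration for single-circuit QGAN image generation*, arXiv:2609.36702.

[6] G. Lin and Q. Zhao, *SQGen: Structured quantum image generation with latent-modulated quantized tensor trains*, arXiv:2607.06058.

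[7] A. Barthe, M. Grossi, S. Vallecorsa, J. Tura and V. Dunjko, *Parameterized quantum circuits as universal generative models for continuous multivariate distributions*, arXiv:2402.09848.

[8] Q. H. Tran, K. Chinzei, Y. Endo and H. Oshima, *Latent-conditioned parameterized quantum circuits as universal approximators for distributions over quantum states*, arXiv:2605.28690.

[9] A. Pérez-Salinas et al., *One qubit as a universal approximant*, arXiv:2102.04032; *Universal approximation of continuous functions with minimal quantum circuits*, arXiv:2411.19152.

[10] Z. Yu et al., *Non-asymptotic approximation error bounds of parameterized quantum circuits*, NeurIPS (2024).

[11] R. M. Dudley, *The speed of mean Glivenko–Cantelli convergence*, Ann. Math. Stat. **40**, 40 (1969).

[12] D. A. Barrington, J. Comput. Syst. Sci. **38**, 150 (1989); F. Ablayev, C. Moore and C. Pollett, *Quantum and stochastic branching programs of bounded width*, ICALP (2002); D. Maslov et al., Nat. Phys. **17**, 894 (2021).

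[13] E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).

[14] G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[15] A. Y. Liu and L. Pira, *The cost of removing tunability in quantum data re-uploading*, arXiv:2606.25598.

[16] Y. Yang, Z. Li and Y. Wang, *On the capacity of deep generative networks for approximating distributions*, arXiv:2101.12353.

[17] B. Chor and O. Goldreich, *On the power of two-point based sampling*, J. Complexity **5**, 96 (1989).

[18] H. E. Warren, Trans. Amer. Math. Soc. **133**, 167 (1968), in the form given by P. W. Goldberg and M. R. Jerrum, Mach. Learn. **18**, 131 (1995). For its use with quantum circuits, see M. C. Caro and I. Datta, Quantum Mach. Intell. **2**, 14 (2020).

[19] A. Salmona, V. De Bortoli, J. Delon and A. Desolneux, *Can push-forward generative models fit multimodal distributions?*, NeurIPS (2022).

[20] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, *Quantum singular value transformation and beyond*, arXiv:1806.01838.

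[21] M. Möttönen, J. J. Vartiainen, V. Bergholm and M. M. Salomaa, Phys. Rev. Lett. **93**, 130502 (2004).

[22] A. Barenco et al., Phys. Rev. A **52**, 3457 (1995), Corollary 7.4 and Lemma 7.9.

[23] A. Cohen, R. DeVore, P. Petrushev and H. Xu, *Nonlinear approximation and the space $BV(\mathbb R^2)$*, Amer. J. Math. **121**, 587 (1999).

[24] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Lemma 2.9.

[25] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).
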